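\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Growth in free groups by inclusion and exclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Rivin's theorem that the cyclically reduced words of
a free group, sorted by homology class, are enumerated by a Chebyshev
polynomial and obey a central limit theorem. One inclusion--exclusion produces
the polynomial term by term, without matrices or zeta functions. We prove the
limit theorem for the whole family of symmetrized Chebyshev polynomials,
correcting its variance and the positivity statement on which it rests. We end
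with a short proof of the corresponding theorem for regular graphs.
\end{abstract}
\maketitle

\section*{Introduction}

How are the cyclically reduced words of length $n$ in the free group $F_r$
distributed in $H_1(F_r,\Z)=\Z^r$? Rivin \cite{Rivin} answered this question
in terms of the Laurent polynomials
\[
R_n(c;x_1,\dots,x_k)=T_n\Bigl(\frac{c}{2k}\sum_{j=1}^k(x_j+x_j^{-1})\Bigr),
\]
where $T_n(\cos t)=\cos nt$. His answer has two parts. The generating function
of the words is, up to explicit constants, $R_n$ with $k=r$ and
$c=r/\sqrt{2r-1}$ \cite[Theorem 2.3]{Rivin}; and for every $c>1$ and every $k$
the coefficients of $R_n$ are asymptotically Gaussian
\cite[Theorem 5.1]{Rivin}. We prove both parts.

\subsection*{What was known?}
Rivin finds the generating function from the spectrum of a weighted
$2r\times2r$ matrix. Petridis and Risager \cite{PR1,PR2} obtain it from Ihara's
determinant formula, twisted by a character. Sharp \cite{Sharp} proves a local
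limit theorem by thermodynamic formalism. There is also a combinatorial route
to formulas of this kind, written out for regular graphs by Rangarajan
\cite{Rang}: one solves a recurrence for the non-backtracking walks, sorts the
closed ones by the length of their tails, and inverts the resulting relation.
Related formulas for cyclic reduction come from the cycle lemma of \cite{AMSW}.

The methods closest to ours are the Goulden--Jackson cluster method (see
\cite{NZ}, and \cite{EZ} for circular words) and Bartholdi's
inclusion--exclusion over backtracks \cite{Bar}. There the forbidden patterns
overlap, as in $aa^{-1}a$, and the overlaps are summed in an auxiliary power
series.

\subsection*{Why another proof?}
The overlaps disappear if we mark only the \emph{first} cancellation in each
run of cancellations. The marks then form disjoint dominoes on a circle, each
of which can be filled in $2r-1$ ways, and the signed count of such dominoes is
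already the Chebyshev polynomial. We have not found this choice of marks in the
literature. The description of $T_n$ by tilings is classical (see
\cite{BEJS}). Our argument also uses the number of proper colourings of a
cycle, which Koganov had already connected with cyclically reduced words, as
reported in \cite{Rivin}. The passage to the limit is by characteristic
functions, as in \cite{Rivin}; a hyperbolic substitution reduces it to a few
lines.

\subsection*{What has to be corrected?}
Theorem 5.1 of \cite{Rivin} is not true exactly as printed, for two reasons.
First, it gives the variance as
$\frac ck\bigl[1+\sqrt{(c+1)/(c-1)}\,\bigr]$, whereas the true value is
$c/(k\sqrt{c^2-1})$. For the free group this is $1/(r-1)$, in agreement with
\cite{PR1}. Second, it regards the coefficients of $R_n$ as a probability
distribution, on the strength of the assertion that they are non-negative
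whenever $c>1$ (\cite[Theorem 4.2]{Rivin}, also in \cite{Cheb}). But the
constant term of $R_2$ is $c^2/k-1$, which is negative for $1<c<\sqrt k$. We
show that the assertion holds for all large $n$, which is what a limit theorem
needs. Thus no value of $c$ or $k$ is lost.

\medskip
The paper is arranged as follows. Sections \ref{sieve}--\ref{limit} contain the
whole proof for the free group (Theorems \ref{enum} and \ref{freeclt}), and
quote nothing except L\'evy's continuity theorem. Section \ref{signs} treats
arbitrary $c>1$. Section \ref{graphs}, which is independent of the others,
proves Rivin's extension to regular graphs \cite[Theorem 7.1]{Rivin}.

\section{A sieve and a polynomial}\label{sieve}

Fix $n\ge1$, and index the letters of a word $w$ of length $n$ by
$j\in\Z/n\Z$. Each letter of the alphabet has a weight, and the weight of a
word is the product of the weights of its letters. Call $M\subset\Z/n\Z$
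\emph{sparse} if $j\in M$ implies $j+1\notin M$. The \emph{dominoes}
$\{j,j+1\}$, $j\in M$, are then disjoint, and leave $n-2|M|$ positions
uncovered.

Suppose that some rule marks a sparse set of positions in each word. Let $W(M)$
be the total weight of the words in which all positions of $M$ are marked. By
inclusion--exclusion,
\begin{equation}\label{ie}
\text{total weight of the words with no mark}
=\sum_{M\text{ sparse}}(-1)^{|M|}\,W(M).
\end{equation}

As a first example take two letters, of weights $\alpha$ and $\beta$, and mark
$j$ when $w_j$ is the first letter and $w_{j+1}$ is the second. Only the two
constant words have no mark, so
\[
\alpha^n+\beta^n
=\sum_{M\text{ sparse}}(-\alpha\beta)^{|M|}(\alpha+\beta)^{n-2|M|}.
\]
Taking $\alpha,\beta=\sqrt q\,e^{\pm it}$ with $q>0$, we get the following
identity of polynomials in $s$:
\begin{equation}\label{cheb}
\sum_{M\text{ sparse}}(-q)^{|M|}s^{n-2|M|}
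=2q^{n/2}\,T_n\Bigl(\frac{s}{2\sqrt q}\Bigr).
\end{equation}

\section{Counting words by homology class}\label{count}

Let $a_1,\dots,a_r$ be free generators of $F_r$, and give the letter
$a_j^{\pm1}$ the weight $x_j^{\pm1}$. A word of homology class
$(e_1,\dots,e_r)$ then has weight $x_1^{e_1}\cdots x_r^{e_r}$. Let $H_n$ be the
total weight of the cyclically reduced words of length $n$, so that its
coefficients are the numbers we want. Put
\[
q=2r-1,\qquad s=\sum_{j=1}^r(x_j+x_j^{-1}).
\]

\begin{theorem}\label{enum}
For all $n,r\ge1$,
\[
H_n=2q^{n/2}R_n\bigl(r/\sqrt q;x_1,\dots,x_r\bigr)+(r-1)\bigl[1+(-1)^n\bigr].
\]
\end{theorem}

\begin{proof}
Say that position $j$ \emph{cancels} if $w_{j+1}=w_j^{-1}$. Mark $j$ if $j$
cancels and $j-1$ does not. The marked set is sparse. A word has no mark
precisely when no position cancels or every position does. The words of the
first kind are the cyclically reduced ones. Those of the second kind exist only
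for even $n$; they are the $2r$ words $bb^{-1}\cdots bb^{-1}$, each of weight
$1$.

Let $M$ be sparse, with $|M|=m<n/2$. To build a word marked on $M$, fill the
uncovered positions freely. Then go round the circle, starting from one of
them, and fill the dominoes in order. At the domino $\{j,j+1\}$ the letter
$w_{j-1}$ is already known, $w_j$ is any of the $q$ letters other than
$w_{j-1}^{-1}$, and $w_{j+1}=w_j^{-1}$. A filled domino has weight $1$, so
\[
W(M)=q^ms^{n-2m}.
\]
For odd $n$ this accounts for every $M$, and \eqref{ie} and \eqref{cheb} give
the theorem.

For $n=2m$ there are also two sparse sets of size $m$. The words marked on
either of them are, up to a fixed rotation, the words
$b_1b_1^{-1}\cdots b_mb_m^{-1}$ with $b_1\ne b_2\ne\dots\ne b_m\ne b_1$. Their
number is $K_m=q^m+(-1)^mq$. Indeed $K_1=0$, and for $m\geq2$ dropping the
condition $b_m\ne b_1$ gives $K_m+K_{m-1}=(q+1)q^{m-1}$. So each of these two
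sets contributes $q$ more to \eqref{ie} than to \eqref{cheb}, and
\[
H_n+2r=2q^{n/2}\,T_n\Bigl(\frac{s}{2\sqrt q}\Bigr)+2q .
\]
Since $2q-2r=2(r-1)$, we are done.
\end{proof}

\section{The limiting distribution}\label{limit}

For $\theta\in\R^k$ let $u(\theta)=\frac1k\sum_j\cos\theta_j$, so that
$R_n(c;e^{i\theta_1},\dots,e^{i\theta_k})=T_n(c\,u(\theta))$.

\begin{lemma}\label{ratio}
Let $c>1$ and $\sigma^2=c/(k\sqrt{c^2-1})$. For every $\theta\in\R^k$,
\[
\lim_{n\to\infty}\frac{T_n\bigl(c\,u(\theta/\sqrt n)\bigr)}{T_n(c)}
=e^{-\sigma^2|\theta|^2/2}.
\]
\end{lemma}

\begin{proof}
Write $c=\cosh a$ and, for large $n$, $c\,u(\theta/\sqrt n)=\cosh a_n$, with
$a,a_n>0$. Then $\cosh a_n-\cosh a=-c|\theta|^2/(2kn)+O(n^{-2})$. Hence
\[
n(a_n-a)\longrightarrow-\frac{c|\theta|^2}{2k\sinh a}
=-\frac{\sigma^2|\theta|^2}2 .
\]
The ratio in question is $\cosh na_n/\cosh na\sim e^{n(a_n-a)}$.
\end{proof}

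\begin{theorem}\label{freeclt}
Let $r\ge2$, and let $Z_n\in\Z^r$ be the homology class of a uniformly random
cyclically reduced word of length $n$. Then $Z_n/\sqrt n$ converges in law to
the normal distribution with mean $0$ and covariance matrix $I/(r-1)$.
\end{theorem}

\begin{proof}
Take $k=r$ and $c=r/\sqrt q$. Then $c^2-1=(r-1)^2/q$, so $c>1$ and
$\sigma^2=1/(r-1)$. By Theorem \ref{enum}, the characteristic function of
$Z_n/\sqrt n$ is
\[
\frac{T_n\bigl(c\,u(\theta/\sqrt n)\bigr)+O(q^{-n/2})}{T_n(c)+O(q^{-n/2})}.
\]
Apply Lemma \ref{ratio} and L\'evy's continuity theorem: probability measures
converge weakly to $\mu$ if their characteristic functions converge pointwise
to that of $\mu$ \cite[Chapter XV]{Feller}.
\end{proof}

\begin{remark}
Equidistribution of $Z_n$ modulo an odd number $p$ also follows. If
$\theta\in(2\pi/p)\Z^r$ is not in $2\pi\Z^r$, then $|u(\theta)|<1$, so
$T_n(c\,u(\theta))=o(T_n(c))$. Thus every non-trivial Fourier coefficient of
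the law of $Z_n$ mod $p$ tends to zero. For $p=2$ equidistribution fails,
because the coordinates of $Z_n$ add up to $n$ mod $2$ (compare \cite{PR2}).
\end{remark}

\section{The coefficients of $R_n$ for arbitrary $c>1$}\label{signs}

Lemma \ref{ratio} holds for every $c>1$. To read it as a limit theorem we need
only know the signs of the coefficients.

\begin{theorem}\label{positive}
Let $c>1$ and $k\ge1$. For all sufficiently large $n$, every coefficient of
$R_n(c;x_1,\dots,x_k)$ is non-negative.
\end{theorem}

We shall expand in the Gegenbauer polynomials $C_l=C_l^{(k)}$, defined by
$\sum_lC_l(y)t^l=(1-2yt+t^2)^{-k}$. We use the standard formulas
\cite[\S\S18.5, 18.18]{DLMF}
\begin{align}
T_n(y)&=\frac n2\sum_{0\le j\le n/2}(-1)^j\frac{(n-1-j)!}{j!}\,
\frac{(2y)^{n-2j}}{(n-2j)!},\label{texp}\\
\frac{(2y)^N}{N!}&=(k-1)!\sum_{0\le h\le N/2}
\frac{N-2h+k}{h!\,(N-h+k)!}\,C_{N-2h}(y).\label{gexp}
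\end{align}
We also use the addition theorem for spherical harmonics
\cite[\S9.6]{AAR}: for each $l$ there are finitely many real polynomials
$Y_\nu$ with $C_l(\langle v,v'\rangle)=\sum_\nu Y_\nu(v)Y_\nu(v')$ for all unit
vectors $v,v'\in\R^{2k+2}$. Its use as a source of positivity goes back to
Schoenberg \cite{Sch}.

\begin{proof}[Proof of Theorem \ref{positive}]
The unit vectors
\[
v(\theta)=k^{-1/2}(\cos\theta_1,\sin\theta_1,\dots,\cos\theta_k,\sin\theta_k,0,0)
\]
satisfy $\langle v(\theta),v(\theta')\rangle=u(\theta-\theta')$. Multiply the
addition formula by $e^{-i\langle z,\theta-\theta'\rangle}$, $z\in\Z^k$, and
average over $\theta$ and $\theta'$. We find that the $z$-th Fourier
coefficient of $C_l(u(\theta))$ is
$\sum_\nu|\widehat{Y_\nu\circ v}(z)|^2\ge0$. So it is enough to show that
$T_n(cy)$ is a non-negative combination of the $C_l(y)$.

By \eqref{texp} and \eqref{gexp}, only $l=n-2m$ with $0\le m\le n/2$ occurs,
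and the coefficient of $C_{n-2m}(y)$ is a positive multiple of
\[
S_m=\sum_{j=0}^m\binom mj(-c^{-2})^j\rho_j,\qquad
\rho_j=\frac{(n-1-j)!}{(n-m+k-j)!}.
\]
If $m>k$, then $S_m$ is a positive multiple of the derivative of order $m-k-1$
of $t^{n-1-m}(t-1)^m$ at $t=c^2$, as one sees by expanding $(t-1)^m$. This
derivative is positive, by Leibniz's rule and $c^2>1$. For each of the finitely
many $m\le k$, we have $\rho_j/\rho_0\to1$ as $n\to\infty$, and so
$S_m/\rho_0\to(1-c^{-2})^m>0$.
\end{proof}

For large $n$, therefore, the coefficients of $R_n(c;x_1,\dots,x_k)/T_n(c)$
form a probability distribution $\mathcal P_n$ on $\Z^k$. Its characteristic
function is $T_n(c\,u(\theta))/T_n(c)$, and Lemma \ref{ratio} and the
continuity theorem give:

\begin{theorem}\label{clt}
For every $c>1$ and $k\ge1$, the image of $\mathcal P_n$ under
$z\mapsto z/\sqrt n$ converges to the normal distribution on $\R^k$ with mean
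$0$ and covariance matrix
\[
\frac{c}{k\sqrt{c^2-1}}\,I .
\]
\end{theorem}

\section{An extension to graphs}\label{graphs}

Let $G$ be a connected $d$-regular graph on $k$ vertices, with adjacency matrix
$A$. Loops and multiple edges are allowed. The graph may be directed, in which
case all in-degrees and out-degrees equal $d$. The matrix $P=A/d$ is doubly
stochastic and irreducible, so $\Delta=dI-A$ restricts to an invertible
operator $\Delta_0$ on the functions of mean zero. Let $\tau$ be the greatest
common divisor of the lengths of the closed walks.

\begin{theorem}\label{walks}
Let $f$ be a real function on the vertices, with mean $\mu$, and put
$f_0=f-\mu\one$. Let $X_N$ be the sum of $f$ along a uniformly random closed
walk of length $N$. As $N\to\infty$ through multiples of $\tau$, the variable
$(X_N-N\mu)/\sqrt N$ converges in law to a (possibly degenerate) normal
distribution with mean $0$ and variance
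\[
\sigma^2=\frac1k\Bigl(2d\,\langle f_0,\Delta_0^{-1}f_0\rangle-\|f_0\|^2\Bigr).
\]
\end{theorem}

Rivin derives this from the perturbation theory of eigenvalues. An approximate
eigenvector is enough. This is the familiar device of a perturbed test function
(see \cite{EK}), and we claim no novelty for it. We need the convergence
theorem for finite Markov chains in the following form. The vertices fall into
$\tau$ classes, which each step of a walk permutes cyclically, and as
$m\to\infty$ through multiples of $\tau$, $P^m$ tends to the operator $\Pi$
that averages over each class.

\begin{proof}
We may assume $\mu=0$. Products of functions are pointwise. Put
$M_t=\operatorname{diag}(e^{itf})P$. This is a contraction in the maximum norm,
and $\tr M_t^N/\tr P^N$ is the characteristic function of $X_N$.

Let $g=d\,\Delta_0^{-1}f$, so that $g-Pg=f$. The mean of $2fg-f^2$ is
$\sigma^2$, so we can solve $h-Ph=\frac12(\sigma^2\one+f^2-2fg)$. For
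$v_t=\one+itg+t^2h$, comparison of the terms in $1$, $t$ and $t^2$ gives
\[
M_tv_t=(1-\sigma^2t^2/2)\,v_t+O(|t|^3).
\]
Fix $\theta$ and put $t=\theta/\sqrt N$. Iterating, and using
$v_t=\one+O(|t|)$, we get
\begin{equation}\label{iter}
M_t^j\one=\Bigl(1-\frac{\sigma^2\theta^2}{2N}\Bigr)^j\one+O(N^{-1/2})
\qquad\text{uniformly for }0\le j\le N.
\end{equation}

Choose multiples $m$ of $\tau$ with $m\to\infty$ and $m=o(\sqrt N)$. Then
$\|M_t^m-P^m\|\le m\|M_t-P\|\to0$, so $M_t^N=M_t^{N-m}\Pi+o(1)$. The matrix
$M_t^{N-m}$ is block diagonal with respect to the classes. Hence, by
\eqref{iter}, it multiplies the indicator function of each class by
$e^{-\sigma^2\theta^2/2}$, up to an error $o(1)$. It follows that
$M_t^N\to e^{-\sigma^2\theta^2/2}\Pi$, and so
$\tr M_t^N/\tr P^N\to e^{-\sigma^2\theta^2/2}$. This limit has modulus at most
$1$, so $\sigma^2\ge0$, and the continuity theorem completes the proof.
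\end{proof}

\end{document}
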